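\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\Aut}{Aut}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{{\mathbf p}}
\newcommand{\qq}{{\mathbf q}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\unit}{{\mathbf 1}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[A short proof of Gammelgaard's formula]
{A short proof of Gammelgaard's formula for a star product with separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Gammelgaard's formula, which writes a star product with separation of variables on a pseudo-K\"ahler manifold as a sum over directed acyclic graphs. By the Leibniz rule, the commutator of Gammelgaard's sum with the operator $\p/\p\bar z^l+\p\Phi/\p\bar z^l$, where $\Phi$ is a formal potential, is a sum over graphs with one free leg. These graphs cancel in pairs. The formula follows, and so do the existence of the star product and Karabegov's inversion formula on a formal Fock space.
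\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $\nu$ is a formal parameter. A formal function, form, or operator is a series $\sum_{r\geq n}\nu^r v_r$, $n\in\Z$, whose coefficients are objects of the corresponding kind.

A star product on a Poisson manifold $M$ is an associative multiplication of formal functions,
\[
   f\ast h=\sum_{r\geq 0}\nu^r C_r(f,h),
\]
which has the constant $\unit$ as its unit and whose coefficients $C_r$ are bidifferential operators with $C_0(f,h)=fh$ and $C_1(f,h)-C_1(h,f)=i\{f,h\}$. It induces a star product on every open subset of $M$. We write $L_fh=f\ast h=R_hf$. This notion goes back to \cite{BFFLS}. Star products on symplectic manifolds were constructed geometrically by Fedosov \cite{F}, and Kontsevich \cite{K} treated all Poisson manifolds by means of a formula indexed by graphs.

Now let $(M,\omega_{-1})$ be a pseudo-K\"ahler manifold. In holomorphic coordinates we set $\p_k=\p/\p z^k$ and $\bp_l=\p/\p\bar z^l$, write $\omega_{-1}=ig_{kl}\,dz^k\wedge d\bar z^l$, and denote by $g^{lk}$ the matrix inverse to $g_{kl}$. Repeated indices are summed. The Poisson bracket is
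\[
   \{f,h\}=ig^{lk}(\p_kf\,\bp_lh-\p_kh\,\bp_lf).
\]
A star product has separation of variables if every $C_r(f,h)$ contains only antiholomorphic derivatives of $f$ and only holomorphic derivatives of $h$. Such products were constructed in \cite{Kar96} and \cite{BW}, and Karabegov \cite{Kar96} showed that they are parameterized by the formal closed $(1,1)$-forms
\begin{equation}\label{E:omega}
   \omega=\frac{1}{\nu}\omega_{-1}+\omega_0+\nu\omega_1+\ldots.
\end{equation}
Building on the Feynman graph expansion of Reshetikhin and Takhtajan \cite{RT}, Gammelgaard \cite{G} expressed the product parameterized by any $\omega$ as a sum over directed acyclic graphs.

We know of two proofs of his formula in full generality. Gammelgaard first proves that the sum is associative, by fusing pairs of graphs equipped with labellings and circuit structures into graphs with three external vertices. He then computes its parameterizing form. Karabegov \cite{Kar12} reduces the formula to the inversion of an operator on a formal Fock space. He proves a composition formula for operators indexed by graphs, using pre-Feynman and Feynman diagrams, and concludes by inclusion--exclusion. This method was extended to endomorphism bundles in \cite{Kar13}. For the Berezin--Toeplitz product there is also a proof by Xu \cite{Xu2}, who inverts the graph expansion of the Berezin transform found in \cite{Xu1}. Each of these proofs has to analyze the composition of two sums over graphs.

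In this paper we prove the formula without composing graphs. We show that Gammelgaard's sum, viewed as an operator in its second argument, commutes with the first order operators $\bp_l+\bp_l\Phi$, where $\Phi$ is a potential of $\omega$. This takes only the Leibniz rule and one sign-reversing involution, and it determines the operator. The proof occupies Sections \ref{S:left}--\ref{S:proof} and quotes no result on star products. In particular, it also shows that the sum is associative and independent of the coordinates. In Section \ref{S:fock}, which is not needed for the proof, we deduce the Fock space form of the formula given in \cite{Kar12}.

Several ingredients come from earlier work. The description of left multiplication operators by commutation relations, and the way it yields associativity, are due to Karabegov \cite{Kar96}. He solved these relations in closed operator form, without graphs, in \cite{Kar11a} and \cite{Kar11b}. The rule for differentiating a graph is used in \cite{G} and \cite{Xu2}. A cancellation in pairs similar to ours appears in the last section of \cite{G}, where it serves to identify the parameterizing form once associativity is known. Our contribution is the observation that such a cancellation proves the whole commutation relation, so that no other combinatorics is required.

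\section{Left multiplication operators}\label{S:left}

Fix a form (\ref{E:omega}). By a chart we mean a holomorphic coordinate chart $U\subset M$ together with a formal potential
\[
   \Phi=\frac{1}{\nu}\Phi_{-1}+\Phi_0+\nu\Phi_1+\ldots,\qquad \omega=i\p\bp\Phi.
\]
Potentials exist on every coordinate ball, and $g_{kl}=\p_k\bp_l\Phi_{-1}$. Set
\[
   \nabla_l=\bp_l+\bp_l\Phi,
\]
where the second term acts by pointwise multiplication. Following \cite{Kar96}, we say that a star product with separation of variables is parameterized by $\omega$ if on every chart
\begin{equation}\label{E:param}
   L_{\p_k\Phi}=\p_k+\p_k\Phi \quad\mbox{and}\quad R_{\bp_l\Phi}=\nabla_l.
\end{equation}

Let $\Lc(U)$ be the algebra of formal differential operators on $U$ which contain only the holomorphic derivatives $\p_k$ and commute with all $\nabla_l$. The next lemma is the uniqueness argument of \cite{Kar96}.

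\begin{lemma}\label{L:unique}
If $A\in\Lc(U)$ and $A\unit=0$, then $A=0$.
\end{lemma}
\begin{proof}
Suppose that $A=\nu^nA_n+\nu^{n+1}A_{n+1}+\ldots$ with $A_n\neq0$. Since $A_n\unit=0$, the order $d$ of $A_n$ is positive. Let $a(z,\bar z,\zeta)$ be the principal symbol of $A_n$, a nonzero homogeneous polynomial of degree $d$ in $\zeta$. The coefficient of $\nu^{n-1}$ in $[A,\nabla_l]=0$ is $[A_n,\bp_l\Phi_{-1}]$, and its symbol of order $d-1$ is $g_{kl}\,\p a/\p\zeta_k$. As $g_{kl}$ is invertible, all $\p a/\p\zeta_k$ vanish, which is impossible for $d>0$.
\end{proof}

\section{Gammelgaard's formula}\label{S:formula}

We use the definitions of \cite{G} and the notation of \cite{Kar12}. A \emph{graph} is a finite directed multigraph without directed cycles, in particular without loops. It has two distinguished vertices: the source, which no edge enters, and the sink, which no edge leaves. All other vertices are called internal. Each internal vertex has $p\geq1$ incoming edges, $q\geq1$ outgoing edges, and an integer weight $r\geq-1$. The triple $(p,q,r)$ is its type, and \emph{the type $(1,1,-1)$ is forbidden}.

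An isomorphism of graphs consists of bijections on vertices and on edges which preserve incidence, directions, weights, the source, and the sink. Let $\A$ be the set of isomorphism classes of graphs. The weight $W(\Gamma)$ of a graph $\Gamma$ is the number of its edges plus the sum of the weights of its internal vertices.

The partition function $G_\Gamma(f,h)$ on a chart $U$ is defined as follows. Place $f$ at the source, $h$ at the sink, and $-\Phi_r$ at each internal vertex of weight $r$. Give each edge its own pair of indices $l,k$. It contributes a factor $g^{lk}$, applies $\bp_l$ to the function at its tail, and applies $\p_k$ to the function at its head. Multiply the differentiated functions and the factors $g^{lk}$, and sum over all indices.

\begin{lemma}\label{L:finite}
The graph without edges is the only graph with $W\leq0$, and the graph with a single edge is the only one with $W=1$. There are finitely many isomorphism classes of each weight. In a graph with at least one edge, both the source and the sink have positive degree.
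\end{lemma}
\begin{proof}
There are no cycles, and every internal vertex has an incoming and an outgoing edge. Hence every edge extends to a directed path from the source to the sink, which proves the last claim. Let $\qq$ and $\pp$ be the degrees of the source and the sink. Counting half-edges, we get
\begin{equation}\label{E:weight}
   2W(\Gamma)=\pp+\qq+\sum(p+q+2r),
\end{equation}
where the sum is over the internal vertices and each of its terms is at least $1$. This gives the first claim. It also shows that $W(\Gamma)$ bounds the number of vertices, their degrees, and their weights.
\end{proof}

Thus the sum
\begin{equation}\label{E:af}
   A_fh=\sum_{[\Gamma]\in\A}\frac{\nu^{W(\Gamma)}}{|\Aut(\Gamma)|}\,G_\Gamma(f,h)
   =fh+\nu g^{lk}\,\bp_lf\,\p_kh+\ldots
\end{equation}
is a formal bidifferential operator, which we extend $\nu$-linearly to formal functions $f$ and $h$. It contains only antiholomorphic derivatives of $f$ and only holomorphic derivatives of $h$. By the last claim of Lemma~\ref{L:finite},
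\begin{equation}\label{E:unit}
   A_f\unit=A_\unit f=f.
\end{equation}

\begin{theorem}[Gammelgaard's formula]\label{T:main}
For every form (\ref{E:omega}) on a pseudo-K\"ahler manifold there is exactly one star product with separation of variables parameterized by $\omega$. On every chart it is given by
\begin{equation}\label{E:gammel}
   f\ast h=\sum_{[\Gamma]\in\A}\frac{\nu^{W(\Gamma)}}{|\Aut(\Gamma)|}\,G_\Gamma(f,h).
\end{equation}
\end{theorem}

\section{A commutation relation}\label{S:comm}

In this section we show that $[\nabla_l,A_f]h=0$. We fix the index $l$ and the functions $f$ and $h$, which we may assume independent of $\nu$.

A \emph{graph with a leg} is defined in the same way as a graph, with two changes. First, one vertex other than the sink, called the \emph{carrier}, has an extra outgoing half-edge, the \emph{leg}. The leg is counted in the number $q$ of the carrier. Second, the carrier, and only the carrier, is allowed to have type $(1,1,-1)$. Isomorphisms must preserve the leg. The leg contributes nothing to the weight $W$, and in the partition function it applies $\bp_l$ to the function at the carrier. Let $\B$ be the set of isomorphism classes of graphs with a leg.

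\begin{lemma}\label{L:leg}
We have
\begin{equation}\label{E:leg}
   [\nabla_l,A_f]h=\sum_{[\Delta]\in\B}\frac{\nu^{W(\Delta)}}{|\Aut(\Delta)|}\,G_\Delta(f,h),
\end{equation}
with finitely many terms at each power of $\nu$.
\end{lemma}
\begin{proof}
We consider three kinds of marks $\mu$ on a graph $\Gamma$. Each mark produces a graph with a leg $\Gamma_\mu$.
\begin{enumerate}
\item[(a)] The mark is a vertex other than the sink. Attach the leg to this vertex.
\item[(b)] The mark is an edge. Subdivide it by a new vertex of weight $-1$, and attach the leg to the new vertex.
\item[(c)] The mark is a pair $(P,r)$, where $P$ is a nonempty set of edges entering the sink and $r\geq-1$. Redirect the edges of $P$ to a new vertex of weight $r$, and attach the leg to the new vertex.
\end{enumerate}
The weight of $\Gamma_\mu$ is $W(\Gamma)$ in cases (a) and (b), and $W(\Gamma)+r$ in case (c). By Lemma \ref{L:finite}, the sums below therefore have finitely many terms at each power of $\nu$. The Leibniz rule gives
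\begin{align*}
   \bp_l\,G_\Gamma(f,h)-G_\Gamma(f,\bp_lh)
      &=\sum_{\mu\text{ of kind (a), (b)}}G_{\Gamma_\mu}(f,h),\\
   (\bp_l\Phi)\,G_\Gamma(f,h)-G_\Gamma\bigl(f,(\bp_l\Phi)h\bigr)
      &=\sum_{\mu=(P,r)}\nu^r\,G_{\Gamma_\mu}(f,h).
\end{align*}
In the first line $\bp_l$ falls either on a vertex other than the sink or on an edge, for which
\[
   \bp_l\,g^{jk}=g^{js}\bigl(-\p_s\bp_t\bp_l\Phi_{-1}\bigr)g^{tk}.
\]
In the second line $P$ is the set of those derivatives at the sink which fall on $\nu^r\bp_l\Phi_r$. Adding the two lines and summing over $\Gamma$, we obtain
\begin{equation}\label{E:marks}
   [\nabla_l,A_f]h=\sum_{[\Gamma]\in\A}\frac{1}{|\Aut(\Gamma)|}\sum_\mu\nu^{W(\Gamma_\mu)}G_{\Gamma_\mu}(f,h).
\end{equation}

Every graph with a leg arises in exactly one of the three ways, and the marked graph is recovered by looking at the carrier.
\begin{itemize}
\item If the carrier is internal and has $q=1$, the mark is of kind (c). Remove the leg and merge the carrier with the sink.
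\item If the carrier has type $(1,2,-1)$, the mark is of kind (b). Remove the carrier with its leg and join its two edges into one.
\item In all other cases the mark is of kind (a). Remove the leg. The carrier is then the source or an internal vertex of an allowed type.
\end{itemize}
None of these operations creates a cycle. The construction $(\Gamma,\mu)\mapsto\Gamma_\mu$ and its inverse involve no choices, so they carry isomorphisms to isomorphisms. Hence they identify $\B$ with the set of isomorphism classes of pairs $(\Gamma,\mu)$, and $\Aut(\Gamma_\mu)$ with the stabilizer of $\mu$ in $\Aut(\Gamma)$. The orbit of $\mu$ thus consists of $|\Aut(\Gamma)|/|\Aut(\Gamma_\mu)|$ marks. Grouping the marks in (\ref{E:marks}) into orbits gives (\ref{E:leg}).
\end{proof}

\begin{proposition}\label{P:comm}
The operator $A_f$ commutes with $\nabla_l$.
\end{proposition}
\begin{proof}
Let $\Delta$ be a graph with a leg whose carrier is not of type $(1,1,-1)$. Prolong the leg: turn it into an edge ending at a new vertex of weight $-1$, and attach a new leg to that vertex,
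\[
   \Delta:\ \ \bullet\dashrightarrow
   \qquad\qquad
   \Delta^+:\ \ \bullet\longrightarrow\bullet_{-1}\dashrightarrow.
\]
The carrier of $\Delta^+$ has type $(1,1,-1)$. Conversely, every graph with a leg whose carrier has this type is $\Delta^+$ for a unique $\Delta$, obtained by removing the carrier with its leg and turning its incoming edge into a leg. So $\B$ splits into pairs $\{[\Delta],[\Delta^+]\}$.

We have added one edge and one vertex of weight $-1$, and both are fixed by all automorphisms. Therefore $W(\Delta^+)=W(\Delta)$ and $\Aut(\Delta^+)\cong\Aut(\Delta)$. In the partition function, the derivative $\bp_l$ at the carrier of $\Delta$ is replaced by
\[
   (-\p_k\bp_l\Phi_{-1})\,g^{jk}\,\bp_j=-g^{jk}g_{kl}\,\bp_j=-\bp_l.
\]
Thus $G_{\Delta^+}(f,h)=-G_\Delta(f,h)$, and the sum (\ref{E:leg}) vanishes.
\end{proof}

{\it Example.} There are two graphs with a leg of weight zero. The first comes from the graph without edges by marking the source, and it contributes $(\bp_lf)h$. The second comes from the graph with a single edge $e$ by the mark $(\{e\},-1)$. It is the prolongation of the first, and it contributes $-(\bp_jf)\,g^{jk}g_{kl}\,h=-(\bp_lf)h$.

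\section{Proof of Gammelgaard's formula}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:comm} and (\ref{E:unit}), $A_f\in\Lc(U)$ and $A_f\unit=f$. Lemma \ref{L:unique} now gives
\begin{equation}\label{E:key}
   A\in\Lc(U)\ \mbox{ and }\ A\unit=f\quad\Longrightarrow\quad A=A_f.
\end{equation}

Let $\ast$ be a star product with separation of variables parameterized by $\omega$. The operator $L_f$ contains only holomorphic derivatives, and by associativity it commutes with $R_{\bp_l\Phi}=\nabla_l$. Since $L_f\unit=f$, we get $L_f=A_f$ from (\ref{E:key}). This proves formula (\ref{E:gammel}) and the uniqueness of $\ast$.

For existence, define $f\ast h=A_fh$ on $U$. The operator $A_fA_h$ lies in $\Lc(U)$ and maps $\unit$ to $f\ast h$, so it equals $A_{f\ast h}$. Hence $\ast$ is associative, and by (\ref{E:af}) and (\ref{E:unit}) it is a star product with separation of variables. The operator $\p_k+\p_k\Phi$ lies in $\Lc(U)$ and maps $\unit$ to $\p_k\Phi$, so it equals $A_{\p_k\Phi}$. Also,
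\[
   f\ast\bp_l\Phi=A_f\nabla_l\unit=\nabla_lA_f\unit=\nabla_lf.
\]
This proves (\ref{E:param}). Finally, a change of coordinates replaces the $\nabla_l$ by their linear combinations with antiholomorphic coefficients, and a change of potential adds antiholomorphic formal functions to them. An operator containing only holomorphic derivatives commutes with multiplication by such functions. So $\Lc(U)$ does not depend on either choice, and by (\ref{E:key}) the local products agree on the intersections of charts.
\end{proof}

\noindent{\it Remark.} The proof gives another answer to the question, discussed in \cite{Kar12}, why the graphs have no cycles. The commutation relation determines $L_f$ from the initial value $L_f\unit=f$, which corresponds to the graph without edges. The operations of Section \ref{S:comm} express this relation in terms of graphs, and none of them can close a cycle.

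\section{Operators on a formal Fock space}\label{S:fock}

We now deduce Theorem 1 of \cite{Kar12} and the inversion formula of that paper, writing its definitions in terms of multi-indices $\alpha,\beta,\gamma$.

Fix a point of a chart $U\subset\C^m$. The formal Fock space is $\V=\C[[\nu,\eta^1,\ldots,\eta^m]]$. We set $\deg\eta^k=1$ and $\deg\nu=2$. The filtration by degree defines the usual adic topology on $\V$. Put $\xi_l=g_{kl}\eta^k$ and write
\[
   f\ast h=\sum_{\alpha,\beta}C^{\beta\alpha}\,\bp^\beta f\,\p^\alpha h,\qquad
   G_\Gamma(f,h)=\sum_{\alpha,\beta}G_\Gamma^{\beta\alpha}\,\bp^\beta f\,\p^\alpha h.
\]
The formal Calabi function is
\[
   D=\Phi(z+\eta,\bar z+\bar\eta)-\Phi(z+\eta,\bar z)-\Phi(z,\bar z+\bar\eta)+\Phi(z,\bar z),
\]
where shifted arguments denote Taylor series. The $\nu$-linear operators $C$ and $E$ of \cite{Kar12} act on monomials by
\begin{equation}\label{E:ce}
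   C\Bigl(\frac{\eta^\alpha}{\alpha!}\Bigr)=\sum_\beta\nu^{-|\beta|}C^{\beta\alpha}\xi^\beta,\qquad
   E(\xi^\beta)=\nu^{|\beta|}\,\p_{\bar\eta}^\beta\, e^{D}\big|_{\bar\eta=0}.
\end{equation}
Let the source and the sink of a graph $\Gamma$ have degrees $\qq=\qq(\Gamma)$ and $\pp=\pp(\Gamma)$. Its partition operator and its operator weight are given by
\[
   \hat\Gamma\Bigl(\frac{\eta^\alpha}{\alpha!}\Bigr)=\frac{1}{\pp!}\sum_\beta G_\Gamma^{\beta\alpha}\xi^\beta,\qquad
   \hat W(\Gamma)=W(\Gamma)-\qq=\sum(q+r)\geq0,
\]
where the last sum is over the internal vertices. Note that $G_\Gamma^{\beta\alpha}=0$ unless $|\beta|=\qq$ and $|\alpha|=\pp$.

\begin{theorem}[Karabegov]\label{T:fock}
Formulas (\ref{E:ce}) define continuous operators on $\V$ which are inverse to each other, and
\begin{equation}\label{E:operc}
   C=E^{-1}=\sum_{[\Gamma]\in\A}\frac{\nu^{\hat W(\Gamma)}\,\pp(\Gamma)!}{|\Aut(\Gamma)|}\,\hat\Gamma.
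\end{equation}
\end{theorem}
\begin{proof}
The term of $\Gamma$ in (\ref{E:operc}) takes values in degrees at least $2\hat W+\qq\geq W$, so the series converges by Lemma \ref{L:finite}. Its sum is $C$ by Theorem \ref{T:main}. The same term raises the degree by $2W-\pp-\qq$, which by (\ref{E:weight}) is positive if $\Gamma$ has an internal vertex. The graph with $n$ edges and no internal vertices contributes the projection onto the terms of degree $n$ in $\eta$. Thus $C$ is the identity plus an operator that raises the degree. In particular, it is continuous and invertible.

Every monomial $\nu^r\eta^\gamma\bar\eta^\beta$ of $D$, and hence of $e^D$, satisfies $r+|\beta|\geq0$ and $r+|\gamma|\geq0$. Therefore $E(\xi^\beta)$ lies in $\V$ and has no terms of degree less than $|\beta|$. So $E$ is well defined and continuous.

It remains to check that $EC=1$. As in \cite{Kar12} and \cite{Kar13}, we use the series $u=\exp\{\Phi(z+\eta,\bar z)-\Phi(z,\bar z)\}$ and the operator $Th=u\cdot h(z+\eta,\bar z)$. We have
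\[
   \nabla_lTh=u\cdot\bigl(\bp_lh+(\bp_l\Phi)h\bigr)(z+\eta,\bar z)=T\nabla_lh
\]
and $T\unit=u$. Applying (\ref{E:key}) to the coefficient of each monomial in $\eta$, we get $u\ast h=Th$. Since $u^{-1}\bp^\beta u=\p_{\bar\eta}^\beta e^D|_{\bar\eta=0}$, dividing by $u$ and comparing the coefficients of $\p^\alpha h$ gives
\[
   \sum_\beta C^{\beta\alpha}\,\p_{\bar\eta}^\beta\, e^{D}\big|_{\bar\eta=0}=\frac{\eta^\alpha}{\alpha!}.
\]
By (\ref{E:ce}), the left-hand side is $EC(\eta^\alpha/\alpha!)$.
\end{proof}

\end{document}
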